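\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\C{\mathcal C}
\newcommand\U{\mathfrak U}
\newcommand\HH{\mathcal H}
\newcommand\Sch{\mathcal S}
\newcommand\HC{\mathrm{HC}}
\newcommand\PW{\mathrm{PW}}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\End{End}

\begin{document}
\title{Harmonic Analysis on Heisenberg--Clifford Lie Supergroups\\
from One Trace Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
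\maketitle

\begin{abstract}
We give a short proof of the five main theorems of Alldridge, Hilgert and
Laubinger on the Heisenberg--Clifford Lie supergroup of dimension $1|n$: the
intertwining property of the Fourier transform, the Schwartz isomorphism, the
Paley--Wiener--Schwartz theorem, the convolution theorem and the Banach
algebra theorem. The starting point is the orthogonality of Clifford monomials
under the trace. For odd $n$ we also correct a sign in the convolution product.
\end{abstract}

\section{Introduction}

The Heisenberg--Clifford Lie supergroup $\HC$ is a central extension by $\RR$
of a purely odd vector space of dimension $n$. Alldridge, Hilgert and
Laubinger~\cite{AHL} obtained a Fourier transform on $\HC$ by integrating
against a family $\pi_\zeta$ of spin representations, and proved five theorems
about this transform and the associated convolution.

Their argument begins with the invariance of the Berezin integral. From this
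they derive the intertwining property, and then, with the help of super
adjoints, the inversion formula. Convolution is treated separately, through a
long computation comparing it with the multiplication morphism of $\HC$.

In this paper we prove inversion first. The transform $\widehat F$ is a linear
combination of Clifford monomials, and the trace reads off its coefficients.
The Schwartz and Paley--Wiener theorems are then the classical ones, applied to
each coefficient. The intertwining property follows by comparing coefficients,
and the convolution theorem follows from it in one line. We need neither the
invariance of the integral, nor the structure theory of Clifford algebras, nor
inner products and adjoints, nor the multiplication morphism. From~\cite{AHL}
we use only the definitions.

The ingredients have a history. Trace orthogonality of gamma matrices is
classical; we use Pauli's argument~\cite{Pauli} and the tensor product matrices
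of Brauer and Weyl~\cite{BW}. The expansion~\eqref{eq:FT}, the vanishing of the
traces and the reduction to Fourier analysis on $\RR$ already appear
in~\cite{AHL}. The dual bases below are an instance of the Frobenius property
of enveloping superalgebras, due to Bell and Farnsteiner~\cite{BF}. The closest
later work is by Alldridge~\cite{All}, who describes the convolution algebras
of any Lie supergroup in terms of its enveloping algebra and underlying group,
using dualising modules and an extension of Bruhat's regularity theorem. Our
Lemma~\ref{lem:conv} is an elementary formula of that kind. Algebras of
Clifford-valued fields were attached to such groups by Hannabuss and
Weiss~\cite{HW}. For Fourier analysis based on wider notions of unitarity, see
de Goursac and Michel~\cite{GM} and Tuynman~\cite{Tuy}. What is new here is the
order of the argument and the short proofs that it allows.

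We now go through the sections and state the results, numbered as
in~\cite{AHL}. Section~\ref{sct:prelim} fixes the notation. In
Section~\ref{sct:rep} we write down the representations $\pi_\zeta$, the matrix
algebra $\HH$ in which they take values and a trace $T$ on $\HH$, and prove the
trace identity. Section~\ref{sct:FT} contains the first three theorems. We put
$[n]=\lceil n/2\rceil$.

\begin{thm}\label{thm:1}
For $F\in\C_c^\infty(\HC)$, $u$ in the enveloping algebra, $x\in\RR$ and
$\zeta\in\CC$, the left regular action satisfies
$\widehat{L_{u;x}F}(\zeta)=\pi_{-\zeta}(u;x)\widehat F(\zeta)$.
\end{thm}

\begin{thm}\label{thm:2}
The map $F\mapsto\widehat F$ is a topological isomorphism from the Schwartz
space $\Sch(\HC)$ onto $\Sch(\RR,\HH)$.
\end{thm}

\begin{thm}\label{thm:3}
For $a>0$, the map $F\mapsto\widehat F$ is a bijection from
$\C^\infty_{[-a,a]}(\HC)$ onto the space of entire functions $A:\CC\to\HH$ that
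satisfy, for every $N\in\NN$ and every $u$, an estimate
\begin{equation}\label{eq:growth}
\bigl|\zeta^{-[n]}\,T\bigl(A(\zeta)\,d\pi_{-\zeta}(u)\bigr)\bigr|
\le C_{N,u}(1+|\zeta|)^{-N}e^{a|\mathrm{Im}\,\zeta|}\qquad(\zeta\ne0).
\end{equation}
\end{thm}

Section~\ref{sct:conv} deals with convolution. The last theorem is stated
in~\cite{AHL} for $k=n$.

\begin{thm}\label{thm:4}
For $F,G\in\C_c^\infty(\HC)$ and $\zeta\in\CC$ we have
$\widehat{F*G}(\zeta)=\widehat F(\zeta)\widehat G(\zeta)$.
\end{thm}

\begin{thm}\label{thm:5}
For every $k\ge n$, convolution makes the Sobolev space $W^{k,1}(\HC)$ a Banach
algebra.
\end{thm}

Our references to~\cite{AHL} are to the arXiv version, where some statements
need correction. The one correction of substance is that the convolution
printed there must be multiplied by $(-1)^{n|G|}$. This changes nothing for
even $n$. Without it, Theorems~\ref{thm:4} and~\ref{thm:5} fail for $n=1$
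(Example~\ref{ex:sign}). The minor corrections are listed in
Remarks~\ref{rem:z} and~\ref{rem:statements}.

\section{Preliminaries}\label{sct:prelim}

Let $V$ be a purely odd real vector space of dimension $n\ge1$, with a positive
definite form $\beta$ and an orthonormal basis $a_1,\dots,a_n$. The Lie
superalgebra of $\HC$ is $V\oplus\RR z$, with $z$ even and central and
$[v,w]=2\beta(v,w)z$ for $v,w\in V$. In its enveloping algebra $\U$, the $a_j$
anticommute with each other and $a_j^2=z$. We write $|\cdot|$ for parity.
Formulas involving parities are stated for homogeneous elements and extended
linearly.

For $I\subset\{1,\dots,n\}$, let $a_I$ be the product of the $a_j$, $j\in I$,
in increasing order. The elements $z^ja_I$ form a basis of $\U$, and
\begin{equation}\label{eq:mult}
a_Ia_J=\pm z^{\#(I\cap J)}a_{I\triangle J},
\end{equation}
where $\triangle$ is the symmetric difference. Put $\gamma=a_1\cdots a_n$, and
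let $b_I=\pm a_{I^c}$, with the sign for which $a_Ib_I=\gamma$.

The antipode $S$ is defined by $S(a_j)=-a_j$, $S(z)=-z$ and
$S(uv)=(-1)^{|u||v|}S(v)S(u)$. It follows that
\begin{equation}\label{eq:S}
S(z^ja_I)=(-1)^{j+\#I}z^ja_I,\qquad S(S(u)v)=(-1)^{|u||v|}S(v)u .
\end{equation}

\begin{definition}
A \emph{smooth function on $\HC$} is a linear map
$F:\U\to C^\infty(\RR,\CC)$ such that $F(zu)=F(u)'$. We write $F(u;x)$ for
$F(u)(x)$. The function has parity $|F|$ if $F(u)=0$ whenever $|u|\neq|F|$.
\end{definition}

Such a function is freely determined by its $2^n$ \emph{coefficients}
$F_I=F(a_I)$. It belongs to $\C_c^\infty(\HC)$, $\C^\infty_{[-a,a]}(\HC)$ or
$\Sch(\HC)$ if all $F_I$ are compactly supported, supported in $[-a,a]$ or of
Schwartz class, respectively. The topology of $\Sch(\HC)$ is that of
$\Sch(\RR)^{2^n}$.

\begin{remark}\label{rem:z}
The definition in~\cite{AHL} lets $z$ act by $-\mathrm d/\mathrm dx$. We take
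the sign $+$, as the computations there do. It is forced if $\pi_\zeta$ below
is to be a function on $\HC$.
\end{remark}

\begin{definition}
The \emph{left regular action} and the \emph{inversion} are given by
\[
(L_{u;x}F)(v;y)=(-1)^{|u||F|}F(S(u)v;y-x),\qquad (i^*F)(u;x)=F(S(u);-x).
\]
\end{definition}

We write $L_u=L_{u;0}$. Since $F(S(u)v)=0$ unless $|F|=|u|+|v|$, we have
\begin{equation}\label{eq:L}
(L_uF)(v)=(-1)^{|u|+|u||v|}F(S(u)v).
\end{equation}

\subsection*{The Integral}

The integral of $F$ over $\HC$ is $\int_\RR F(\gamma;x)\dd x$, and
$\langle F,G\rangle$ denotes the integral of the product $F\cdot G$. This
product is dual to the coproduct of $\U$, which sends $\gamma$ to
$\prod_j(a_j\otimes1+1\otimes a_j)=\sum_Ia_I\otimes b_I$. Written out, the
definition is therefore
\begin{equation}\label{eq:pair}
\langle F,G\rangle=\sum_I(-1)^{\#I\,|G|}\int_\RR F_I(x)\,G(b_I;x)\dd x .
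\end{equation}
Here $G$ may take values in a finite-dimensional super vector space.

\section{Representations}\label{sct:rep}

\subsection*{Spin Modules}

Let $\zeta\in\CC$ and $m=\lfloor n/2\rfloor$. The matrices
\[
\epsilon=\begin{pmatrix}0&\zeta\\1&0\end{pmatrix},\qquad
\epsilon'=\begin{pmatrix}0&i\zeta\\-i&0\end{pmatrix},\qquad
p=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
anticommute, with $\epsilon^2=\epsilon'^2=\zeta$ and
$\epsilon\epsilon'=-i\zeta p$. For $1\le j\le m$ put
\[
\Gamma_{2j-1}=p^{\otimes(j-1)}\otimes\epsilon\otimes1^{\otimes(m-j)},\qquad
\Gamma_{2j}=p^{\otimes(j-1)}\otimes\epsilon'\otimes1^{\otimes(m-j)},
\]
and let $\Gamma_{2m+1}=p^{\otimes m}$. These matrices anticommute too, and
$\Gamma_1\cdots\Gamma_{2m}=(-i\zeta)^m\Gamma_{2m+1}$.

\begin{definition}
If $n=2m$, let $\Sigma=(\CC^{1|1})^{\otimes m}$ and
\[
c_j=\Gamma_j,\qquad P=p^{\otimes m},\qquad \HH=\End(\Sigma).
\]
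If $n=2m+1$, let $\Sigma=\CC^{1|1}\otimes\CC^{2^m}$, with even second factor,
and
\[
c_j=\epsilon\otimes\Gamma_j|_{\zeta=1},\qquad
P=e^{i\pi/4}\epsilon\otimes1,\qquad
\HH=\{1\otimes A_0+\epsilon\otimes A_1\}\subset\End(\Sigma).
\]
In both cases, $d\pi_\zeta(a_j)=e^{i\pi/4}c_j$ and $d\pi_\zeta(z)=i\zeta$
define an algebra homomorphism $d\pi_\zeta:\U\to\HH$. We put
\[
\pi_\zeta(u;x)=e^{i\zeta x}d\pi_\zeta(u),\qquad T(A)=\Tr(PA).
\]
\end{definition}

These are the spin modules and the trace of~\cite{AHL}. For odd $n$, the
algebra $\HH$ depends on $\zeta$, and we identify it as a vector space with the
space of pairs $(A_0,A_1)$. Continuity or holomorphy of $(A_0,A_1)$ in $\zeta$
is equivalent to that of the matrix $1\otimes A_0+\epsilon\otimes A_1$.

We shall use only three facts, all visible from the definition. The operators
$d\pi_\zeta(a_j)$ are odd and polynomial in $\zeta$; the dimension of $\HH$ is
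$2^n$; and
\begin{equation}\label{eq:gamma}
d\pi_\zeta(\gamma)=\zeta^mP,\qquad\text{so that}\qquad
T(d\pi_\zeta(\gamma))=\zeta^m\Tr P^2=\kappa(2\zeta)^{[n]} .
\end{equation}
Here $\kappa=1$ for even $n$ and $\kappa=i$ for odd $n$. Only $|\kappa|=1$ will
matter.

\begin{lemma}[Trace identity]\label{lem:trace}
For $\zeta\ne0$,
\[
T(d\pi_\zeta(a_Ib_J))=\delta_{IJ}\,\kappa(2\zeta)^{[n]} .
\]
Consequently the operators $d\pi_\zeta(b_J)$ form a basis of $\HH$.
\end{lemma}

\begin{proof}
For $I=J$ this is~\eqref{eq:gamma}. For $I\ne J$, the left side is
$\zeta^{-m}\Tr d\pi_\zeta(\gamma a_Ib_J)$, which by~\eqref{eq:mult} is a
multiple of $\Tr d\pi_\zeta(a_K)$ with $K=I\triangle J\neq\emptyset$. If $\#K$
is odd, this trace vanishes because the operator is odd. If $\#K$ is even, then
$a_K=a_jw=-wa_j$ with $j=\min K$ and $w=a_{K\setminus\{j\}}$, and the trace
vanishes by cyclicity. The identity shows that the $2^n$ operators
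$d\pi_\zeta(b_J)$ are linearly independent, and $\dim\HH=2^n$.
\end{proof}

\section{The Fourier Transform}\label{sct:FT}

From now on $\rho=\rho_\zeta$ stands for $d\pi_{-\zeta}$, and $\HH$, $P$ and
$T$ are taken at the parameter $-\zeta$. On the line we write
$\widehat f(\zeta)=\int f(x)e^{-i\zeta x}\dd x$. We quote two classical
theorems~\cite[Theorems 7.1.5 and 7.3.1]{Hor}. First, $f\mapsto\widehat f$ is a
topological automorphism of $\Sch(\RR)$. Second, it maps the smooth functions
supported in $[-a,a]$ bijectively onto the space $\PW_a$ of entire functions
$\phi$ such that $(1+|\zeta|)^Ne^{-a|\mathrm{Im}\,\zeta|}\phi(\zeta)$ is
bounded for every $N$.

\begin{definition}
Let $F\in\C_c^\infty(\HC)$ and $\zeta\in\CC$, or let $F\in\Sch(\HC)$ and
$\zeta\in\RR$. The \emph{Fourier transform} is
$\widehat F(\zeta)=\langle F,\pi_{-\zeta}\rangle$. As $\pi_{-\zeta}$ is even,
\eqref{eq:pair} gives
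\begin{equation}\label{eq:FT}
\widehat F(\zeta)=\sum_I\widehat{F_I}(\zeta)\,\rho_\zeta(b_I).
\end{equation}
The \emph{components} of an $\HH$-valued function $A$ are
\begin{equation}\label{eq:comp}
A(u;\zeta)=(-1)^{|u|}\,
\frac{T\bigl(\rho_\zeta(S(u))A(\zeta)\bigr)}{\kappa(-2\zeta)^{[n]}}
\qquad(u\in\U,\ \zeta\ne0).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:key}
Let $\zeta\ne0$.
\begin{enumerate}
\item[a)] $A(zu;\zeta)=i\zeta A(u;\zeta)$.
\item[b)] $A(\zeta)=\sum_I\phi_I\,\rho_\zeta(b_I)$ holds if and only if
$\phi_I=A(a_I;\zeta)$ for all $I$.
\item[c)] $\widehat F(u;\zeta)=\widehat{F(u)}(\zeta)$ for all $u\in\U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part a) holds because $\rho(S(z))=i\zeta$. Part b) is Lemma~\ref{lem:trace},
since $(-1)^{\#I}S(a_I)=a_I$. For $u=a_I$, part c) follows from b)
and~\eqref{eq:FT}. Replacing $u$ by $zu$ multiplies both sides of c) by
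$i\zeta$, so c) holds on a basis of $\U$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:1}]\label{thm:inter}
For $u\in\U$ and $x\in\RR$ we have
$\widehat{L_{u;x}F}(\zeta)=\pi_{-\zeta}(u;x)\widehat F(\zeta)$.
\end{theorem}

\begin{proof}
Translation by $x$ multiplies~\eqref{eq:FT} by $e^{-i\zeta x}$, so we may take
$x=0$. By continuity we may take $\zeta\neq0$. Using~\eqref{eq:comp}
and~\eqref{eq:S} for the first equality, and Proposition~\ref{prop:key}~c)
and~\eqref{eq:L} for the second, we get
\[
\bigl(\rho(u)\widehat F\bigr)(v;\zeta)
=(-1)^{|u|+|u||v|}\,\widehat F(S(u)v;\zeta)
=\widehat{L_uF}(v;\zeta).
\]
By Proposition~\ref{prop:key}~b), the components determine the operator.
\end{proof}

In~\cite{AHL} the function $A$ stands on the left under the trace. This only
affects a constant. Indeed, $a_j\gamma=(-1)^{n-1}\gamma a_j$, and $P$ is a
multiple of $\rho(\gamma)$, so cyclicity of $\Tr$ gives
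\begin{equation}\label{eq:compare}
(-2\zeta)^{-[n]}\,T\bigl(A(\zeta)\rho(S(u))\bigr)
=\kappa(-1)^{n|u|}A(u;\zeta).
\end{equation}
The left side is the component used in~\cite{AHL}, where $\rho(S(u))$ is
written as a super adjoint $\rho(u)^\dagger$. Both conventions therefore give
the same space and topology in the next definition.

\begin{definition}
The space $\Sch(\RR,\HH)$ consists of the continuous maps $A:\RR\to\HH$ whose
components extend smoothly to $\zeta=0$ and satisfy
$\sup_\zeta|\partial_\zeta^lA(u;\zeta)|<\infty$ for all $l\in\NN$ and $u\in\U$.
These seminorms define its topology.
\end{definition}

\begin{theorem}[Theorem~\ref{thm:2}]\label{thm:schwartz}
The Fourier transform $\Sch(\HC)\to\Sch(\RR,\HH)$ is a topological isomorphism,
and
\[
F(u;x)=\frac1{2\pi}\int_\RR\widehat F(u;\zeta)\,e^{i\zeta x}\dd\zeta .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}~a), the seminorms for $u=z^ja_I$ are
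$\sup|\partial_\zeta^l(\zeta^jA(a_I;\zeta))|$. As $j$ and $l$ vary, these are
defining seminorms of $\Sch(\RR)$, applied to $A(a_I;\cdot)$. By part~b) and
continuity at $0$, the map $A\mapsto(A(a_I;\cdot))_I$ is thus a topological
isomorphism $\Sch(\RR,\HH)\to\Sch(\RR)^{2^n}$, with inverse
$(\phi_I)\mapsto\sum_I\phi_I\,\rho(b_I)$. It turns the Fourier
transform~\eqref{eq:FT} into $(F_I)\mapsto(\widehat{F_I})$, which is an
automorphism of $\Sch(\RR)^{2^n}$. The formula follows from part~c) and
classical inversion.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:3}]
The Fourier transform maps $\C^\infty_{[-a,a]}(\HC)$ bijectively onto the space
of entire functions $A:\CC\to\HH$ satisfying~\eqref{eq:growth}.
\end{theorem}

\begin{proof}
For $u=z^ja_I$, the left side of~\eqref{eq:growth} equals
$2^{[n]}|\zeta|^j|A(a_I;\zeta)|$, by~\eqref{eq:compare} and
Proposition~\ref{prop:key}~a). If $A$ is entire, then $A(a_I;\cdot)$ is
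holomorphic away from $0$, and the estimate with $j=0$ makes the singularity
removable. So an entire $A$ satisfies~\eqref{eq:growth} if and only if every
$A(a_I;\cdot)$ extends to an element of $\PW_a$. By part~b) and continuity at
$0$, these $A$ are exactly the sums $\sum_I\phi_I\,\rho(b_I)$ with
$\phi_I\in\PW_a$, and $A$ determines the $\phi_I$. Now compare
with~\eqref{eq:FT} and apply the classical theorem to each $\phi_I$.
\end{proof}

\begin{remark}\label{rem:statements}
a) The definition of $\Sch(\RR,\HH)$ in~\cite{AHL} does not mention continuity.
The components do not see $A(0)$, so this value must be either ignored or, as
here, fixed by continuity.

b) The estimate~\eqref{eq:growth} is the one in Section~4 of~\cite{AHL}, except
that we write $|\mathrm{Im}\,\zeta|$ for $\mathrm{Im}\,\zeta$, as in the
classical theorem, and let the constant depend on $u$, as scaling $u$ requires.
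The introduction of~\cite{AHL} omits the factor $\zeta^{-[n]}$, but it is
needed. For $n=2$, the matrix $\widehat F(0)$ is always lower triangular, while
$\phi(\zeta)\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$
satisfies the estimate without that factor for every $\phi\in\PW_a$.
\end{remark}

\section{The Convolution Product}\label{sct:conv}

\begin{definition}
For $F,G\in\C_c^\infty(\HC)$ put
\[
(F\circledast G)(u;x)=(-1)^{|u|(|G|+n)}\langle F,L_{u;x}i^*G\rangle,
\qquad F*G=(-1)^{n|G|}\,F\circledast G .
\]
\end{definition}

The product $\circledast$ is the one printed in~\cite{AHL}. It equals $*$ when
$n$ is even. We also write $*$ for convolution on $\RR$.

\begin{lemma}\label{lem:conv}
For all $u\in\U$,
\[
(F*G)(u)=\sum_IF_I*(L_{b_I}G)(u).
\]
In particular, $F*G\in\C_c^\infty(\HC)$.
\end{lemma}

\begin{proof}
By the definitions and~\eqref{eq:S},
\begin{align*}
(L_{u;x}i^*G)(b_I;y)&=(-1)^{|u||G|}\,G\bigl(S(S(u)b_I);x-y\bigr)\\
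&=(-1)^{|u||G|+|b_I|(|u|+|G|)}\,(L_{b_I}G)(u;x-y).
\end{align*}
The pairing~\eqref{eq:pair} contributes the further sign $(-1)^{\#I(|u|+|G|)}$.
Since $\#I+|b_I|\equiv n$ modulo $2$, the total sign is
$(-1)^{|u||G|+n(|u|+|G|)}$ for every $I$. This cancels the sign in the
definition of $F*G$. The last assertion follows from $(f*g)'=f*g'$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:4}]\label{thm:convFT}
On all of $\CC$ we have $\widehat{F*G}=\widehat F\,\widehat G$. The product $*$
is associative.
\end{theorem}

\begin{proof}
Apply $\widehat{f*g}=\widehat f\,\widehat g$ to each coefficient in
Lemma~\ref{lem:conv}, and then use Theorem~\ref{thm:inter}:
\[
\widehat{F*G}=\sum_I\widehat{F_I}\;\widehat{L_{b_I}G}
=\sum_I\widehat{F_I}\,\rho(b_I)\,\widehat G=\widehat F\,\widehat G .
\]
Associativity follows because the Fourier transform is injective.
\end{proof}

\begin{example}\label{ex:sign}
The printed product thus satisfies
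$\widehat{F\circledast G}=(-1)^{n|G|}\widehat F\,\widehat G$. Let $n=1$, and
write a function as the pair $(F(1),F(a_1))$. Take $F=(0,f)$, $G=(0,g)$ and
$H=(h,0)$. By Lemma~\ref{lem:conv}, $F\circledast G=(0,-f*g)$ and
$G\circledast H=(g*h,0)$. Hence
\[
\widehat{F\circledast G}=-\widehat F\,\widehat G,\qquad
(F\circledast G)\circledast H=(-f*g*h,0)=-F\circledast(G\circledast H).
\]
So $\circledast$ satisfies neither the convolution theorem nor associativity.
\end{example}

\subsection*{The Convolution Algebra}

\begin{definition}
For $k\ge n$, the space $W^{k,1}(\HC)$ is the completion of $\C_c^\infty(\HC)$
in the norm
\[
\|F\|=\sum_{j+\#I\le k}\|(L_{z^ja_I}F)(1)\|_{L^1}
=\sum_I\sum_{j=0}^{k-\#I}\|F_I^{(j)}\|_{L^1}.
\]
\end{definition}

\begin{theorem}[Theorem~\ref{thm:5}]
For $k\geq n$ we have $\|F*G\|\le\|F\|\,\|G\|$, and $*$ extends to a Banach
algebra structure on $W^{k,1}(\HC)$.
\end{theorem}

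\begin{proof}
The norm is a sum over the coefficients. We may therefore assume that $F$ and
$G$ each have a single non-zero coefficient, $F_I=f$ and $G_J=g$. By
Lemma~\ref{lem:conv}, $(F*G)_K=\pm f*G(a_{I^c}a_K)$. By~\eqref{eq:mult} this
vanishes unless $K=I^c\triangle J$. For that $K$ we have
$a_{I^c}a_K=\pm z^da_J$, where $(n-\#I)+\#K=2d+\#J$. Hence
\[
\|F*G\|=\sum_{l=d}^{d+k-\#K}\|(f*g)^{(l)}\|_{L^1},
\]
and the upper limit is
\[
d+k-\#K=(n-\#I)+(k-\#J)-d\le(k-\#I)+(k-\#J).
\]
Each $l$ in the sum can thus be written as $s+t$ with $0\le s\le k-\#I$ and
$0\le t\le k-\#J$. Its term is $\|f^{(s)}*g^{(t)}\|_{L^1}$, which is at most
$\|f^{(s)}\|_{L^1}\|g^{(t)}\|_{L^1}$. Different $l$ use different pairs
$(s,t)$, so the sum is at most $\|F\|\,\|G\|$. The product, this inequality and
the associativity from Theorem~\ref{thm:convFT} pass to the completion by
continuity.
\end{proof}

\begin{thebibliography}{9}

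\bibitem{All} A.~Alldridge, \emph{Fr\'echet globalisations of Harish-Chandra
supermodules}, arXiv:1403.4055.

\bibitem{AHL} A.~Alldridge, J.~Hilgert and M.~Laubinger, \emph{Harmonic
analysis on Heisenberg--Clifford Lie supergroups}, arXiv:1102.4475; J. London
Math. Soc. \textbf{87} (2013), 561--585.

\bibitem{BF} A.~D.~Bell and R.~Farnsteiner, \emph{On the theory of Frobenius
extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc.
\textbf{335} (1993), 407--424.

\bibitem{BW} R.~Brauer and H.~Weyl, \emph{Spinors in $n$ dimensions}, Amer. J.
Math. \textbf{57} (1935), 425--449.

\bibitem{GM} A.~de Goursac and J.-P.~Michel, \emph{Superunitary representations
of Heisenberg supergroups}, arXiv:1601.07387.

\bibitem{HW} K.~C.~Hannabuss and W.~R.~E.~Weiss, \emph{The structure and
representation of a $C^*$-algebra associated to the super-Poincar\'e group},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 967--978.

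\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{Pauli} W.~Pauli, \emph{Contributions math\'ematiques \`a la th\'eorie
des matrices de Dirac}, Ann. Inst. H. Poincar\'e \textbf{6} (1936), 109--136.

\bibitem{Tuy} G.~M.~Tuynman, \emph{Decomposing super unitary representations
using Berezin integration}, arXiv:2610.41829.

\end{thebibliography}

\end{document}
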